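\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\pf}{\noindent{\it Proof.} }
\def\endpf{\hfill$\bullet$\medskip}
\newcommand{\lam}{\lambda}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\lig}{\mathfrak{g}}
\newcommand{\lib}{\mathfrak{b}}
\newcommand{\mx}{\mathfrak{m}}
\newcommand{\uw}{{\underline{w}}}
\newcommand{\uv}{{\underline{v}}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Hom}{\mathrm{Hom}}
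\newcommand{\End}{\mathrm{End}}

\title{Standard Monomials for Several Flags\\ in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Lakshmibai and Littelmann proved a vanishing theorem and constructed standard monomial bases for unions of intersections of two Schubert varieties in general position. We extend their theorem to any number $r$ of Schubert varieties in every good characteristic, hence in every characteristic in type $A$. On $G/B$ the theory holds for $\cl_\lam$ precisely when $\lam-(r-1)\rho$ is dominant. For $r\ge3$ the intersections need not be Frobenius split. As a substitute we show that the logarithmic de Rham complex of a star-shaped Bott--Samelson variety decomposes, however large its dimension is compared with the characteristic. The decomposition comes from a singular vector in a tensor power of a Verma module.
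\end{abstract}

\section*{Introduction}

The problem treated here is already visible on the projective line. Mark $r$ distinct points on $\bp^1$, and ask for a basis of the binary forms of degree $m$ whose non-zero restrictions to any set $Y$ of marked points form a basis of $H^0(Y,\co(m))$. For the points $0$ and $\infty$ and $m\ge1$, the monomials will do. In general such a basis exists exactly when $m\ge r-1$, and in degree $r-1$ it consists of the Lagrange polynomials.

Now replace $\bp^1$ by a flag variety $X=G/Q$ over an algebraically closed field of characteristic $p$, and the marked points by $r$ translates of the family of Schubert varieties $X_w$. For $r=2$ the intersections are the Richardson varieties. Lakshmibai and Littelmann \cite{LL} showed that an ample line bundle has no higher cohomology on any union of these, and that the standard monomials in the path vectors $p_\pi$ of \cite{Li} give a basis of its sections. For globally generated line bundles they proved the same on pointed unions. The aim of this article is to remove the restriction on $r$ while staying in positive characteristic.

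Call $(g_1,\ldots,g_r)\in G^r$ {\it proper} if all intersections of Schubert varieties of $G/B$, translated by $g_1,\ldots,g_r$ respectively, are empty or have the expected dimension. A general tuple is proper \cite{Kl}. Set
$$Y_\uw=g_1X_{w_1}\cap\ldots\cap g_rX_{w_r}.$$
By a {\it union} we mean a union of some of the $Y_\uw$. Intersections and unions are taken scheme theoretically. A union is {\it pointed} if, for some $j$, its defining tuples $\uw$ all have the same $j$-th entry. Let $\rho_Q$ be the smallest ample weight on $X$, and define $\delta$ by $\omega_X^{-1}=\cl_{\delta+\rho_Q}$. For $Q=B$ one has $\delta=\rho_Q=\rho$.

\begin{thm}\label{main}
Suppose $p$ is zero or good for $G$. Let $(g_1,\ldots,g_r)$ be proper, $r\ge2$, and let $\lam$ be a character of $Q$.
\begin{itemize}
\item[\rm(i)] Suppose $\lam-(r-2)\delta$ is ample on $X$. Then $H^i(Y,\cl_\lam)=0$ for all $i>0$ and all unions $Y$. There is a basis $\bF$ of $H^0(X,\cl_\lam)$ whose non-zero restrictions to any union $Y$ form a basis of $H^0(Y,\cl_\lam)$. For ample $\mu_1,\ldots,\mu_m$, the standard monomials $p_{\pi_1}\cdots p_{\pi_m}f$, $f\in\bF$, of Definition~\ref{standard} form such a basis for $\cl_{\lam+\mu_1+\cdots+\mu_m}$.
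\item[\rm(ii)] Suppose $\lam-(r-2)\delta$ is dominant. Then for every pointed union $Y$ one has $H^i(Y,\cl_\lam)=0$ for $i>0$, and $H^0(X,\cl_\lam)\to H^0(Y,\cl_\lam)$ is onto.
\item[\rm(iii)] For $Q=B$, the conditions on $\lam$ in {\rm(i)} and {\rm(ii)} are also necessary.
\end{itemize}
\end{thm}

Every prime is good in type $A$. One excludes $2$ in the other types, also $3$ in the exceptional types, and also $5$ in type $E_8$. For $r=2$ the conditions on $\lam$ are those of \cite{LL}. One may then take the path vectors for $\bF$, and the standard monomials are the usual ones.

The theory for two flags has been obtained geometrically by Brion and Lakshmibai \cite{BL} and applied to projected Richardson varieties in \cite{KLS}. A geometric interpretation of the paths is given in \cite{CFL}. Intersections of more than two translates were studied in characteristic zero by Brion \cite{Br} and by Billey and Coskun \cite{BC}. For $p=0$ the vanishing we need follows from the Kawamata--Viehweg theorem by Brion's method, and we include that case only for completeness. The point of this article is the case $p>0$, where the two usual tools fail. The $Y_\uw$ include curves of large genus, so they are not Frobenius split. The theorem of Deligne and Illusie \cite{DI} requires $p$ to be at least the dimension.

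The main step is Theorem~\ref{deRham}. It says that for Bott--Samelson varieties $Z_1,\ldots,Z_r$, the logarithmic de Rham complex of $G\times^B(Z_1\times\cdots\times Z_r)$ decomposes. Each $Z_j$ has a canonical splitting in the sense of Mathieu \cite{Ma}, which involves one copy of the Steinberg module. The product involves $r$ copies, and $G/B$ can absorb only two. We show that on the de Rham complex the $r$ copies can be merged into one.

Three limitations should be stated. For bad $p$ we do not know whether Theorem~\ref{main} holds when $r\ge3$, and we prove a weaker bound. For $Q\ne B$ the bound is not always optimal. Finally, the initial basis $\bF$ is not given by a formula. Its elements are counted by the structure constants of $K$-theory.

Sections~\ref{notation}--\ref{smt} reduce the construction of standard monomials to a vanishing statement. Section~\ref{verma} produces the singular vector, and section~\ref{splitting} the decomposition. Theorem~\ref{main} is proved in section~\ref{vanishing}. Section~\ref{bad} deals with arbitrary characteristic and section~\ref{ktheory} with $K$-theory.

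\section{Notation}\label{notation}

Let $G$ be semisimple and simply connected over an algebraically closed field $k$ of characteristic $p\ge0$. Fix a maximal torus, a Borel subgroup and a parabolic subgroup $T\subset B\subset Q$. The roots of $B$ are positive. Put $\cb=G/B$ and $X=G/Q$, with projection $\phi:\cb\to X$. Let $W$ be the Weyl group and $W^Q$ the set of minimal coset representatives. A $B$-module $V$ gives a sheaf $\cl(V)$ on $\cb$, and $\cl_\lam=\cl(k_{-\lam})$. If $\lam$ is a character of $Q$, we use the same symbol on $X$. We write $\lam\succeq\mu$ if $\lam-\mu$ is dominant.

For $w\in W^Q$ let $\xi_w\subset\co_{X_w}$ be the ideal of the boundary $\bigcup_{v<w}X_v$. On $\cb$ we write $\cb_w$ and $\xi^\cb_w$. We use the following facts. For (S1) and (S2) see \cite[Chapters 2 and 3]{BK}.

\medskip
(S1) Schubert varieties are Cohen--Macaulay, and intersections of unions of Schubert varieties are reduced. If $\mu$ is dominant, then $\cl_\mu$ has no higher cohomology on such a union, and its sections extend to the flag variety.

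\medskip
(S2) Let $f:Z_w\to\cb_w$ be the Bott--Samelson resolution for a reduced word of $w$. The reduced preimage $\partial Z_w$ of the boundary is a simple normal crossing divisor whose components generate the Picard group. One has
$$\omega_{Z_w}=f^*\cl_{-\rho}(-\partial Z_w),\quad Rf_*\co=\co_{\cb_w},\quad Rf_*\co(-\partial Z_w)=\xi_w^\cb.$$
For $w\in W^Q$ one has $R\phi_*\co_{\cb_w}=\co_{X_w}$ and $R\phi_*\xi_w^\cb=\xi_w$.

\medskip
(S3) (\cite[\S\S3, 7]{LL}) Let $\mu$ be ample on $X$. An L-S path $\pi$ of shape $\mu$ has initial and final directions $i(\pi)\ge e(\pi)$ in $W^Q$. Its path vector $p_\pi\in H^0(X,\cl_\mu)$ vanishes on $X_w$ unless $w\ge i(\pi)$. The paths with $i(\pi)=\tau$ can be numbered $\pi_1,\pi_2,\ldots$ so that the following holds. The subsheaves $\cg_t$ generated by $p_{\pi_1},\ldots,p_{\pi_t}$ exhaust $\xi_\tau\otimes\cl_\mu$, and $1\mapsto p_{\pi_t}$ gives an isomorphism $\co_{X_{e(\pi_t)}}\simeq\cg_t/\cg_{t-1}$.

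\medskip
We fix a proper tuple $(g_1,\ldots,g_r)$, and we may assume $g_1=1$. The $Y_\uw$ are empty or of the expected dimension, because $\phi^{-1}(X_w)$ is a Schubert variety.

\section{Unions and adapted bases}\label{unions}

In this section and the next, $p$ is arbitrary. Order $(W^Q)^r$ componentwise. For an order ideal $A$, let $X_A\subset X^r$ be the reduced union of the products $X_\uw=\prod X_{w_j}$, $\uw\in A$. Define
$$\iota:X\to X^r,\quad x\mapsto(g_1^{-1}x,\ldots,g_r^{-1}x),$$
and set $Y_A=\iota^{-1}(X_A)$ and $\cf_\uw=\iota^*(\xi_{w_1}\boxtimes\cdots\boxtimes\xi_{w_r})$.

The variety $X_\uw$ is Cohen--Macaulay and meets $\iota(X)$ properly, so $L_i\iota^*\co_{X_\uw}=0$ for $i>0$. By (S3), the same holds for every external product of sheaves $\xi_w$, $\co_{X_w}$ and $\cg_t$. Thus tensor products of their translates by the $g_j$ agree with the derived tensor products.

If $\uw$ is maximal in $A$, then (S1) for $G^r$ shows that restriction to $X_\uw$ identifies the kernel of $\co_{X_A}\to\co_{X_{A-\{\uw\}}}$ with $\boxtimes_j\xi_{w_j}$. By induction $L_i\iota^*\co_{X_A}=0$ for $i>0$, and we get exact sequences
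\begin{equation}\label{seq}
0\to\cf_\uw\to\co_{Y_A}\to\co_{Y_{A-\{\uw\}}}\to0
\end{equation}
in which $\cf_\uw$ maps injectively to $\co_{Y_\uw}$. Hence $Y_A$ is the scheme theoretic union of the $Y_\uw$, $\uw\in A$, and every union has this form. For $A'\subset A$, the ideal $\cf_{A,A'}$ of $Y_{A'}$ in $Y_A$ has a filtration with quotients $\cf_\uw$, $\uw\in A-A'$.

\begin{defn}\rm
A character $\lam$ of $Q$ is {\it admissible} if $H^i(X,\cf_\uw\otimes\cl_\lam)=0$ for all $i>0$ and all $\uw$.

A section $f\in H^0(X,\cl_\lam)$ has {\it index} $\uw$ if it vanishes on all $Y_\uv$ with $\uv\not\ge\uw$. Then $f|_{Y_\uw}$ lies in $H^0(\cf_\uw\otimes\cl_\lam)$, and we call it the {\it leading term}. A family of sections, each with a given index, is {\it adapted} if for every $\uw$ the leading terms of the members of index $\uw$ form a basis of $H^0(\cf_\uw\otimes\cl_\lam)$.
\end{defn}

\begin{prop}\label{adapted}
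The weight $\lam$ is admissible if and only if, on every union, $\cl_\lam$ has no higher cohomology and all its sections extend to $X$. In this case adapted families exist. In any adapted family, the members with index outside $A$ vanish on $Y_A$, and those with index in $A-A'$ restrict to a basis of $H^0(\cf_{A,A'}\otimes\cl_\lam)$.
\end{prop}

\pf If $\lam$ is admissible, then no $\cf_{A,A'}\otimes\cl_\lam$ has higher cohomology. Taking $A'=\emptyset$ gives the vanishing, and taking $A=(W^Q)^r$ gives the extension property. The converse follows from (\ref{seq}).

Let $A=\{\uv\mid\uv\not\ge\uw\}\cup\{\uw\}$. By (\ref{seq}), a section of $\cf_\uw\otimes\cl_\lam$ is a section on $Y_A$ vanishing on $Y_{A-\{\uw\}}$. Any extension to $X$ has index $\uw$, so adapted families exist. The vanishing assertion follows from the definition of the index. The last assertion follows from (\ref{seq}) by removing maximal elements of $A-A'$ one at a time.
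\endpf

\section{Filtrations and standard monomials}\label{smt}

Let $\lam$ be admissible and let $\bF$ be an adapted family. Denote the index of $f\in\bF$ by $(w_1(f),\ldots,w_r(f))$.

\begin{defn}\label{standard}\rm
Let $\pi_1,\ldots,\pi_m$ be L-S paths of ample shapes $\mu_1,\ldots,\mu_m$, and let $f\in\bF$. The monomial $p_{\pi_1}\cdots p_{\pi_m}f$ is {\it standard} if
$$e(\pi_1)\ge i(\pi_2),\quad\ldots,\quad e(\pi_{m-1})\ge i(\pi_m),\quad e(\pi_m)\ge w_1(f).$$
We give it the index $(i(\pi_1),w_2(f),\ldots,w_r(f))$.
\end{defn}

\begin{thm}\label{monomials}
The weight $\nu=\lam+\mu_1+\cdots+\mu_m$ is admissible, and the standard monomials form an adapted family for it. In particular, those with index in $A$ restrict to a basis of $H^0(Y_A,\cl_\nu)$, and the others vanish on $Y_A$.
\end{thm}

\pf By induction we may assume $m=1$. Suppose $\uv$ is not above the index assigned to $p_\pi f$. Then either $v_1\not\ge i(\pi)$, and $p_\pi$ vanishes on $Y_\uv$, or $v_j\not\ge w_j(f)$ for some $j\ge2$, and $f$ vanishes there. So $p_\pi f$ does have this index.

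Fix $\uw=(\tau,w')$ with $w'=(w_2,\ldots,w_r)$, and put $\cf'=\bigotimes_{j\ge2}g_j\xi_{w_j}$. For $\sigma\in W^Q$ we have $\co_{X_\sigma}\otimes\cf'=\cf_{A,A'}$, where $A=[1,\sigma]\times[1,w']$ and $A'=[1,\sigma]\times[1,w')$. Hence $\co_{X_\sigma}\otimes\cf'\otimes\cl_\lam$ has no higher cohomology, and the $f$ of index $(v,w')$ with $v\le\sigma$ give a basis of its sections.

By (S3), the sheaves $\cg_t\otimes\cf'\otimes\cl_\lam$ filter $\cf_\uw\otimes\cl_\nu$. The $t$-th quotient is the sheaf just described, with $\sigma=e(\pi_t)$. The leading term of $p_{\pi_t}f$ lies in the $t$-th step and maps to $f$ in the quotient. Both assertions follow.
\endpf

\begin{cor}
Let $\lam$ be ample and admissible, and embed $X$ by $\cl_\lam$. In the homogeneous coordinate ring of $X$, the ideal of $Y_\uw$ is generated in degree one, and the ideal of a union is generated in degrees at most two.
\end{cor}

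\pf Take all $\mu_i=\lam$. In positive degrees the ideal of $Y_A$ is spanned by the standard monomials with index outside $A$. Such a monomial of degree at least two is divisible by $p_{\pi_1}f$, which is standard with the same index. If $A=[1,\uw]$, then $p_{\pi_1}$ or $f$ already vanishes on $Y_\uw$.
\endpf

\section{Verma modules and the Steinberg module}\label{verma}

In this section and the next, $p>0$ is good. Let $\tilde G$ be obtained from $G$ by replacing each factor $SL_n$ by $GL_n$, with Borel subgroup $\tilde B\supset B$. Let $\lig$ and $\lib$ be the Lie algebras of $\tilde G$ and $\tilde B$. Set $\theta=(p-1)\rho$. Let $\St$ be the Steinberg module, extended to $\tilde G$, and let $k_\theta\subset\St$ be its highest weight line. We write $V^{(1)}$ for the Frobenius twist of $V$. We need the following facts.

\medskip
(R1) The $G$-modules $S^i(\lig)$ have good filtrations. Indeed $\lig\simeq\lig^*$, and \cite[4.3, 4.4]{AJ} applies. This is the only use of the assumption on $p$.

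\medskip
(R2) If $V$ and $V'$ have good filtrations, then so do $V\otimes V'$ and $\St\otimes V^{(1)}$, and $H^1(G,V)=0$ (\cite{Ma}, \cite[II.3.19, II.4.13]{Ja}).

\medskip
(R3) The $G$-module $\St\simeq H^0(\cb,\cl_\theta)$ is self-dual. Over the restricted enveloping algebra $u(\lig)$ it is simple, projective and injective, and it equals $u(\lig)\otimes_{u(\lib)}k_\theta$. The Frobenius direct image $F_*\cl_\theta$ is a trivial bundle \cite[II.3.18, II.3.19, II.10.2]{Ja}.

\medskip
Let $M=U(\lig)\otimes_{U(\lib)}k_\theta$ be the Verma module of the ordinary enveloping algebra. It is a rational $B$-module by $b(u\otimes v)=\mathrm{Ad}(b)u\otimes bv$, and the natural map $M\to\St$ is $B$-equivariant.

\begin{prop}\label{singular}
Let $r$ be odd. There are a $B$-stable line $\ell\subset M^{\otimes r}$ and a $G$-map $\St^{\otimes r}\to\St$ such that the composite $M^{\otimes r}\to\St^{\otimes r}\to\St$ maps $\ell$ isomorphically onto $k_\theta$.
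\end{prop}

\pf Coevaluation and evaluation make $\St$ a direct summand of $\St\otimes\St^*\otimes\St$, hence of $V=\St^{\otimes r}$. Let $y\in\End_G(V)$ be a projector onto this summand. We first lift $y$ to an invariant idempotent in a large quotient of $U=U(\lig^{\oplus r})$.

The elements $x^p-x^{[p]}$ generate a central subalgebra of $U$, isomorphic to $S(\lig^{\oplus r})^{(1)}$, over which $U$ is free. Let $\mx$ be its augmentation ideal, and put $R=U/\mx^nU$ for some $n\ge1$. By (R3), there is a central idempotent $z$ of $R/\mx R=u(\lig^{\oplus r})$ whose block is $\End(V)$. Lift $z$ to an idempotent $\hat z\in R$. The spaces $\hat zR(1-\hat z)$ and $(1-\hat z)R\hat z$ vanish by Nakayama's lemma, so every such lift is central. Commuting idempotents with nilpotent difference are equal. Hence $\hat z$ is unique, and so it is $G$-invariant.

The $\mx$-adic filtration of $\hat zR$ has quotients
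$$\End(V)\otimes S^i(\lig^{\oplus r})^{(1)},\qquad0\le i<n.$$
By (R1)--(R3) these have good filtrations, so their $H^1$ vanishes. Therefore $(\hat zR)^G\to\End_G(V)$ is onto. Its kernel is nilpotent, so $y$ lifts to an idempotent $\hat y\in R^G$.

Put $P=M^{\otimes r}$. We have $P/\mx P=V$, and $x^p-x^{[p]}$ kills $P$ for $x\in\lib^{\oplus r}$. So $\mx^iP/\mx^{i+1}P$ is a quotient of
$$S^i((\lig/\lib)^{\oplus r})^{(1)}\otimes V,$$
with $U$ acting on the second factor. The weights of $\lig/\lib$ are negative roots. We may therefore choose $n$ so large that $\mx^nP$ has no weight $\ge\theta$ in the usual order on weights.

Since $\hat y$ is invariant, $\hat y(P/\mx^nP)$ is a $B$-module. It maps onto $yV\simeq\St$. Its graded pieces are quotients of $S^i((\lig/\lib)^{\oplus r})^{(1)}\otimes yV$, so all its weights are $\le\theta$. Choose in it a vector of weight $\theta$ with non-zero image in $yV$. This vector is fixed by the unipotent radical of $B$, which can only raise weights. By the choice of $n$, so is its lift of weight $\theta$ to $P$. This lift spans $\ell$.
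\endpf

Let $C$ be the Chevalley--Eilenberg cochain complex of $\lib^{\oplus r}$ with values in $\Hom(k_\theta,\St)^{\otimes r}$. It is a complex of $B$-modules for the diagonal action. The tensor power of the inclusion $k_\theta\to\St$ is an invariant $0$-cocycle. It defines a map $k\to C$, which we call the {\it unit}. For a variety $Z$, let $F:Z\to Z'$ be the relative Frobenius morphism.

\begin{cor}\label{unit}
For $r$ odd, the map $\co_{\cb'}\to F_*\cl(C)$ given by the unit has a left inverse in the derived category of $\co_{\cb'}$-modules.
\end{cor}

\pf Let $K_\bullet=U\otimes\Lambda^\bullet(\lib^{\oplus r})\otimes k_\theta^{\otimes r}$ be the standard free resolution of $M^{\otimes r}$. It is $B$-equivariant, $C=\Hom_U(K_\bullet,\St^{\otimes r})$, and the unit is the map $K_0\to M^{\otimes r}\to\St^{\otimes r}$. Replacing $K_0$ by the preimage of $\ell$ gives a subcomplex $K^\ell_\bullet$ of $B$-modules which resolves $\ell$. Evaluation gives $B$-equivariant chain maps
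$$C\otimes\ell\ \xleftarrow{\ \simeq\ }\ C\otimes K^\ell_\bullet\ \longrightarrow\ \St^{\otimes r}\ \longrightarrow\ \St.$$
Composed with the unit, this is the map $\ell\simeq k_\theta\subset\St$. We obtain a morphism $\cl(C)\to\St\otimes\cl_\theta$ in the derived category which takes the unit to a non-zero section. By (R3) the bundle $F_*(\St\otimes\cl_\theta)$ is trivial, so a non-zero section of it spans a direct summand.
\endpf

\begin{rem}\rm
Deforming the Steinberg block over the $p$-centre is an idea borrowed from \cite{BMR}, where it serves to split an Azumaya algebra of differential operators.
\end{rem}

\section{Canonical splittings and de Rham complexes}\label{splitting}

Let $Q_1,\ldots,Q_m$ be parabolic subgroups containing $B$, with $m\ge0$. A {\it gallery} of this type is a sequence $(x_0,\ldots,x_m)$ in $\cb$ such that $x_{i-1}$ and $x_i$ have the same image in $G/Q_i$. The galleries with $x_0=B$ form a smooth projective $\tilde B$-variety $Z$, which we call a {\it gallery variety}.

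Such a $Z$ has a {\it canonical splitting}, that is, a $B$-equivariant $\co_{Z'}$-linear map
$$\psi:F_*\co_Z\to\Hom(k_\theta,\St)\otimes\co_{Z'}$$
sending $1$ to the inclusion $k_\theta\to\St$. For Bott--Samelson varieties this is due to Mathieu (\cite{Ma}, \cite[\S4.1]{BK}). It is usually written as a map $\St\otimes k_\theta\to\Hom(F_*\co_Z,\co_{Z'})$. In general, take the direct image from a Bott--Samelson variety mapping birationally onto $Z$. The centre of $\tilde G$ acts trivially on both sides, so $\psi$ is $\tilde B$-equivariant, and hence $\lib$-linear.

\begin{thm}\label{deRham}
Let $p$ be good. Let $Z_1,\ldots,Z_r$ be gallery varieties, each with a $B$-stable simple normal crossing divisor. Let $E$ be the sum of the induced divisors on $\cz=G\times^B(Z_1\times\cdots\times Z_r)$. Then, in the derived category of $\co_{\cz'}$-modules,
$$F_*\Omega^\bullet_\cz(\log E)\simeq\bigoplus_j\Omega^j_{\cz'}(\log E')[-j].$$
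\end{thm}

It is enough to split off the term $j=0$. Without a divisor, this is in substance the argument of Petrov \cite{Pe} for Frobenius split varieties. We give a proof with logarithmic poles, using the Koszul complex of the $p$-curvature as in \cite{OV}.

\begin{lem}\label{petrov}
Let $E$ be a simple normal crossing divisor on a smooth variety $\cz$. If $\co_{\cz'}\to F_*\Omega^\bullet_\cz(\log E)$ has a left inverse $s$ in the derived category, then $F_*\Omega^\bullet_\cz(\log E)$ decomposes as in Theorem~\ref{deRham}.
\end{lem}

\pf Write $\co'=\co_{\cz'}$ and $\Omega'^{\,j}=\Omega^j_{\cz'}(\log E')$. We work with $\co_\cz$-modules $\cm$ carrying an integrable logarithmic connection. Let $\DR(\cm)=F_*(\Omega^\bullet(\log E)\otimes\cm)$. By the Spencer resolution, this complex computes the derived functor of the sheaf $\cm^\nabla$ of horizontal sections.

The $p$-curvature $\cm\to\cm\otimes_{\co'}\Omega'^{\,1}$ is horizontal, has commuting components, and kills $\cm^\nabla$. So it makes $K(\cm)=\cm\otimes_{\co'}\Omega'^{\,\bullet}$ a complex of modules with connection, and $K(\cm)^\nabla$ has zero differential. Since $\co$ has zero $p$-curvature, the inclusion $\co\to K(\co)$ is a chain map. For an injective resolution $\co\to\cj^\bullet$ we obtain
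$$\kappa:\ \DR(\co)\to\DR(K(\cj^\bullet))\xleftarrow{\ \simeq\ }K(\cj^\bullet)^\nabla=\bigoplus_j(\cj^\bullet)^\nabla\otimes\Omega'^{\,j}[-j].$$
Here $(\cj^\bullet)^\nabla\simeq\DR(\co)$. Composing with $s$ gives $\kappa_s:\DR(\co)\to\bigoplus_j\Omega'^{\,j}[-j]$. Its effect on cohomology sheaves does not depend on the left inverse $s$. So it suffices to find, locally, one left inverse for which $\kappa_s$ is an isomorphism.

Choose \'etale coordinates $t_i$ such that the $dt_i/t_i$ form a basis of $\Omega^1(\log E)$. Let $\Gamma$ be the divided power algebra in variables $y_i$. Give $\cm=\co\otimes\Gamma$ the connection with components $t_i\partial_{t_i}+\partial_{y_i}$. Its $p$-curvature has components $(\partial_{y_i}^{p-1}-1)\partial_{y_i}$, and the first factor is invertible. By the Poincar\'e lemma for $\Gamma$, the map $\co\to K(\cm)$ is a quasi-isomorphism.

Further, $\cm=\bigoplus\co't^a\otimes\Gamma$, with $0\le a_i<p$. On the summand $a$, the $i$-th component of the connection is $a_i+\partial_{y_i}$, which is invertible if $a_i\ne0$. Hence $\DR(\cm)\simeq\co'$, and $\co\to\cm$ gives a left inverse $s$. Extend $\co\to\cm$ to a map of injective resolutions. This identifies $\kappa_s$ with $\DR(\co)\to\DR(K(\cm))$, which is a quasi-isomorphism.
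\endpf

\noindent{\it Proof of Theorem~\ref{deRham}.} After adding a point as a factor, we may assume that $r$ is odd. The Lie algebra $\lib^{\oplus r}$ acts on $Z=\prod Z_j$ by logarithmic vector fields. Evaluating forms on these fields maps the logarithmic de Rham complex of $Z$ to the cochain complex of $\lib^{\oplus r}$ with values in $\co_Z$. Next apply the product of the canonical splittings, which is $\lib^{\oplus r}$-linear. Since $\lib^{\oplus r}$ acts trivially on $\co_{Z'}$, the result is a chain map
$$F_*\Omega^\bullet_Z(\log)\longrightarrow C\otimes\co_{Z'}.$$
It is $\co_{Z'}$-linear and $B$-equivariant, and it sends $1$ to the unit.

Induce this map to $G\times^BZ'=\cb\times_{\cb'}\cz'$ and take the direct image on $\cz'$. With $q:\cz'\to\cb'$ the projection, we get
$$F_*\Omega^\bullet_\cz(\log E)\longrightarrow F_*\Omega^\bullet_{\cz/\cb}(\log E)\longrightarrow q^*F_*\cl(C).$$
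The composite restricts to the unit on $\co_{\cz'}$. Corollary~\ref{unit} now provides the left inverse required in Lemma~\ref{petrov}.
\endpf

The passage to vanishing is Raynaud's argument \cite{DI}, in the form given by Hara \cite{Ha}.

\begin{cor}\label{KV}
Let $(\cz,E)$ be as in Theorem~\ref{deRham}, and let $h:\cz\to S$ be a morphism of varieties. Let $\Delta$ be an $h$-ample $\mathbb Q$-divisor whose fractional part is supported on $E$. Then
$$R^ih_*\big(\Omega^j(\log E)(\lceil\Delta\rceil-E)\big)=0\quad\hbox{for }i+j>\dim\cz.$$
In particular $R^ih_*\omega_\cz(\lceil\Delta\rceil)=0$ for $i>0$.
\end{cor}

\pf Identify $\cz'$ with $\cz$ as a scheme, and put $D_e=\lceil p^e\Delta\rceil-E$. We prove the vanishing for the sheaves $\Omega^j(\log E)(D_e)$ by descending induction on $e$. For $e\gg0$ it holds by Serre's theorem.

Write $D_{e+1}=pD_e+\Theta$, so that $0\le\Theta\le(p-1)E$. In the coordinates above, $\co(\Theta)=\bigoplus\co't^a$, where each $a_i$ runs over $p$ consecutive integers including $0$. Only $a=0$ contributes to de Rham cohomology. So $\Omega^\bullet(\log E)\to\Omega^\bullet(\log E)(\Theta)$ is a quasi-isomorphism, and Theorem~\ref{deRham} gives
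$$F_*\big(\Omega^\bullet(\log E)(D_{e+1})\big)\simeq\bigoplus_j\Omega^j(\log E)(D_e)[-j].$$
By the statement for $e+1$, the left side has no direct images in degrees above $\dim\cz$. This proves the statement for $e$.
\endpf

\section{Vanishing theorems and pointed unions}\label{vanishing}

We now assume that $p$ is zero or good. For $p=0$, the last assertion of Corollary~\ref{KV} is the Kawamata--Viehweg theorem \cite[Theorem 1-2-3]{KMM}.

\begin{thm}\label{van}
Let $r\ge2$, and let $\lam\succeq(r-2)\delta$ be a character of $Q$. For all $\tau,w_2,\ldots,w_r\in W^Q$ and all $i>0$,
$$H^i(X,\ \cl_\lam\otimes\co_{X_\tau}\otimes g_2\xi_{w_2}\otimes\cdots\otimes g_r\xi_{w_r})=0.$$
\end{thm}

\pf The tensor product may be read as derived. We have $\co_{X_\tau}=R\phi_*\co_{\cb_\tau}$, and $\phi^*\xi_{w_2}$ is filtered by sheaves $\xi^\cb_v$. By the projection formula, it suffices to show for each $v\in W$ that
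\begin{equation}\label{complex}
R\Gamma\Big(\cb,\ \cl_\lam\otimes\co_{\cb_\tau}\otimes^Lg_2\xi^\cb_v\otimes^Lg_3\phi^*\xi_{w_3}\otimes^L\cdots\otimes^Lg_r\phi^*\xi_{w_r}\Big)
\end{equation}
has no cohomology in positive degrees.

Put $(v_1,\ldots,v_r)=(\tau,v,w_3,\ldots,w_r)$. Let $Z_j=Z_{v_j}$ for $j=1,2$, and $Z_j=Z_{v_j}\times_X\cb$ for $j\ge3$. These are gallery varieties, the latter with a last step of type $Q$. Let $\cz$ be the variety of $r$-tuples of galleries of these types, with arbitrary starting points and a common end point. Let $h:\cz\to\cb^r$ record the starting points. The components of $\partial Z_{v_j}$ are given by equations $x_{i-1}=x_i$, and the same equations define a divisor $E_j$ on $\cz$. Put $E=\sum E_j$. Reading the galleries backwards from their common end point shows that $(\cz,E)$ has the form required in Theorem~\ref{deRham}.

Write $\cl_\nu$ for the pull-back to $\cz$ by the end point. For $j\ge3$, write $\cl_\nu^{(j)}$ for the pull-back by the last but one point of the $j$-th gallery. The two agree if $\nu$ is a character of $Q$. The weight $\eta=\rho-\rho_Q$ is dominant.

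The fibre $Y$ of $h$ over $(g_1B,\ldots,g_rB)$ is the fibre product over $\cb$ of the translates $g_jZ_j$. The fibres of $Z_j\to\cb$ over the Bruhat cell of $u$ have dimension at most $\dim Z_j-\dim\cb_u$. Since the tuple is proper, it follows that
$$\dim Y\le\sum\dim Z_j-(r-1)\dim\cb=\dim\cz-\dim\cb^r.$$
So $Y$ is empty or a local complete intersection of this dimension, and $h$ is flat along $Y$. By (S2) and Tor-independent base change, the complex (\ref{complex}) is $R\Gamma(Y,\cl_\lam(-E_2-\cdots-E_r))$. By (S2) and adjunction,
$$\omega_\cz|_Y=\omega_Y=\cl_{(r-2)\delta}(-E)\otimes\bigotimes_{j\ge3}\cl^{(j)}_{-\eta}.$$
Choose a divisor $H$ on $\cz$ with $\co(H)=\cl_{\lam-(r-2)\delta}\otimes\bigotimes_{j\ge3}\cl^{(j)}_\eta$. Then (\ref{complex}) equals $R\Gamma(Y,\omega_\cz(H+E_1))$.

On $Z_{v_j}$ choose an ample divisor $A_j$ supported on the boundary. Let $D_j$ be the divisor of the extremal section of $\cl_\rho$ of weight $-v_j(\rho)$. It is effective, and its support is the whole boundary. Extend both to $\cz$ with the same coefficients on the components of $E_j$. For rational $0<\epsilon'\ll\epsilon\ll1$, set
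$$\Delta=H+\epsilon\big((r-1)D_1-D_2-\cdots-D_r\big)+\epsilon'(A_1+\cdots+A_r).$$
Then $\lceil\Delta\rceil=H+E_1$. On any fibre of $h$, the class of $\Delta$, written additively, is
$$\cl_{\lam-(r-2)\delta}+\epsilon(r-2)\cl_\eta+(1-\epsilon)\sum_{j\ge3}\cl_\eta^{(j)}+\epsilon'\sum_jA_j.$$
The first three terms are semi-ample. The last is ample, because the fibre embeds in $\prod Z_{v_j}$. Thus $\Delta$ is $h$-ample, and $R^ih_*\omega_\cz(H+E_1)=0$ for $i>0$ by Corollary~\ref{KV}. Since $h$ is flat along $Y$, base change gives the result.
\endpf

\begin{rem}\rm
For $r=3$, $Q=B$ and $\lam=\rho$, this is the Serre dual of the vanishing by which Brion \cite{Br} determined the signs of the structure constants of $K(G/B)$ over $\mathbb C$. The perturbation by boundary divisors follows his proof.
\end{rem}

\noindent{\it Proof of Theorem~\ref{main}.} Put $\cf'=\bigotimes_{j\ge2}g_j\xi_{w_j}$ as before.

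(i) By (S3), the sheaf $\cf_\uw\otimes\cl_\lam$ is filtered by sheaves $\co_{X_\sigma}\otimes\cf'\otimes\cl_{\lam-\rho_Q}$. Since $\lam-\rho_Q\succeq(r-2)\delta$, Theorem~\ref{van} shows that $\lam$ is admissible. Now apply Proposition~\ref{adapted} and Theorem~\ref{monomials}.

(ii) By symmetry we may assume $Y=Y_A$ with $A=[1,\tau]\times A'$. Both $\co_Y$ and the ideal of $Y$ in $X_\tau$ are filtered by sheaves of the form $\co_{X_\tau}\otimes\cf'$. By Theorem~\ref{van}, $\cl_\lam$ has no higher cohomology on $Y$, and its sections extend to $X_\tau$. They extend to $X$ by (S1).

(iii) For a simple root $\alpha$, take $\uw=(s_\alpha,w_0,\ldots,w_0)$. Then $Y_\uw\simeq\bp^1$ and $\xi_{w_0}=\cl_{-\rho}$. With $a=\langle\lam,\alpha^\vee\rangle$, we have
$$\cf_\uw\otimes\cl_\lam=\co_{\bp^1}(a-r),\qquad\co_{X_{s_\alpha}}\otimes\cf'\otimes\cl_\lam=\co_{\bp^1}(a-r+1).$$
The conclusion of (i) forces $H^1$ of the first sheaf to vanish, so $a\ge r-1$. The second sheaf is the twisted ideal of a pointed union in $Y_\uw$, so the conclusion of (ii) forces $a\ge r-2$.
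\endpf

\section{The case of arbitrary characteristic}\label{bad}

The proof of Theorem~\ref{main} works for every $p$ for which Proposition~\ref{singular} holds. We have not been able to prove that proposition for bad $p$. Without it we have the following bound, which on $G/B$ exceeds the necessary one by an amount independent of $r$. Let $n=\dim X\ge1$.

\begin{prop}\label{anyp}
Let $p$ be arbitrary.
\begin{itemize}
\item[\rm(i)] Every character $\lam\succeq(r+n-2)\rho_Q$ of $Q$ is admissible.
\item[\rm(ii)] Let $G$ be simply laced, $Q$ maximal, $\omega_X=\cl_{-c\rho_Q}$ and $r\ge n-1$. Then $m\rho_Q$ is admissible if and only if $m\ge r+n-c$.
\end{itemize}
\end{prop}

\pf Write $\co(1)=\cl_{\rho_Q}$. The coordinate ring of a Schubert variety is a Koszul module over that of $X$ \cite[\S3.5]{BK}. So $\co_{X_v}$ has a left resolution whose $j$-th term is a sum of copies of $\co(-j)$. By (S3), each $\xi_w(1)$ is filtered by sheaves $\co_{X_v}$.

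(i) It follows that $\cf_\uw\otimes\cl_\lam$ is filtered by sheaves having resolutions whose $j$-th term is a sum of copies of $\xi_{w_1}\otimes\cl_\lam(1-r-j)$. We need $H^{i+j}$ of this term to vanish for $i>0$. This holds by (S1) if $j<n$, and by dimension otherwise.

(ii) Resolve all $r$ factors. The $j$-th term is now a sum of copies of $\co(m-r-j)$. This bundle has cohomology only in degrees $0$ and $n$. If $m\ge r+n-c$ and $j<n$, its $H^n$ vanishes. This proves sufficiency.

Conversely, Chevalley's formula gives $\xi_w=\co_{X_w}(-1)$ when $X_w$ is $X$ or the Schubert divisor. Take the divisor for $n-1$ of the entries of $\uw$, and $X$ for the others. Then $Y_\uw$ is a complete intersection curve with dualizing sheaf $\co(n-1-c)$, and $\cf_\uw(m)=\co_{Y_\uw}(m-r)$. Its $H^1$ is non-zero for $m<r+n-c$.
\endpf

\section{Standard monomials and $K$-theory}\label{ktheory}

Let $Q=B$, and let $p$ be zero or good. For $w'=(w_2,\ldots,w_r)$, define integers $c^\sigma_{w'}$ by
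$$[\co_{X_{w_2}}]\cdots[\co_{X_{w_r}}]=\sum_\sigma c^\sigma_{w'}[\co_{X^\sigma}]\quad\hbox{in }K(X),$$
where the $X^\sigma$ are the opposite Schubert varieties.

\begin{thm}
Let $\lam=(r-2)\rho+\mu$, with $\mu$ regular dominant. In an adapted family for $\lam$, the number of members of index $(\tau,w')$ is
$$\sum_\pi|c^{e(\pi)}_{w'}|,$$
where $\pi$ runs over the L-S paths of shape $\mu$ with $i(\pi)=\tau$.
\end{thm}

\pf By (S3) and Theorem~\ref{van}, it suffices to show that
$$\chi(\co_{X_\sigma}\otimes\cf'\otimes\cl_{(r-2)\rho})=\pm c^\sigma_{w'}.$$
The classes $[\xi_\sigma]$ are dual to the $[\co_{X^\sigma}]$ under the Euler pairing \cite{BL}. So $c^\sigma_{w'}=\chi(a)$ for $a=[\xi_\sigma]\prod_{j\ge2}[\co_{X_{w_j}}]$. Since $\omega_{X_w}=\xi_w\otimes\cl_{-\rho}$, the duality involution satisfies
$$[\co_{X_w}]^*=\pm[\xi_w][\cl_\rho],\qquad[\xi_w]^*=\pm[\co_{X_w}][\cl_\rho].$$
The claim is now Serre duality, $\chi(a)=\pm\chi(a^*[\cl_{-2\rho}])$.
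\endpf

For $r=2$ the sum counts the paths with given initial and final directions, as in \cite{LL}. For $r=3$ the $c^\sigma_{w'}$ are the structure constants of $K(G/B)$.

\end{document}
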